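\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small,sc]{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}[1]{\langle{#1}\rangle}
\newcommand{\conc}{\mathbin{\|}}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Expanders Smaller Than the Sets They Expand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study two questions about unbalanced expanders in which every set of at most $k$ out of $u$ left vertices expands:
\begin{itemize}
\item Can the graph be stored in much less than $k$ space while its neighbor function stays fast?
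\item How much space is needed for a given evaluation time?
\end{itemize}
The first was left open by Christiani, Pagh and Thorup (STOC 2015), whose method passes through $k$-independent hashing and therefore cannot go below space $k$. We show that the answer is yes. Let $t=\lceil\log u/\log k\rceil$. For all constants $\alpha,\beta>0$ we give a randomized construction of lossless expanders with $k^{1+\alpha}\tilde O(t)$ right vertices, degree and evaluation time $\tilde O(t)$, and space $k^{\beta}\tilde O(t)$. For $u=\poly(k)$ the degree and the time are constant. For the second question we consider $u=\poly(k)$ and the multiplication-free word RAM of Christiani et al. There the optimal space for unique-neighbor expansion in time $T$ is $k^{T^{-\Theta(1)}}$, for $T$ up to nearly $\log\log k$. So constant time is possible with every polynomial space bound, and with no subpolynomial one.
\end{abstract}

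\section{Introduction}

\emph{`It's bigger on the inside.'} --- A visitor to the TARDIS.

\medskip

An unbalanced expander is a bipartite graph with a huge left side $U$, a small right side $V$ and a small left degree $d$, in which every set of at most $k$ left vertices has many neighbors. It is \emph{lossless} if each such set $S$ has at least $(1-\eps)d|S|$ neighbors. Algorithms that use such a graph cannot afford to write it down. They need a short description from which the $d$ neighbors of a vertex can be computed quickly.

Two kinds of description are in use. The algebraic constructions of~\cite{guv,kt} take almost no space, but their degree is polylogarithmic in $u=|U|$ even where a constant would do. Randomized constructions reach the optimal degree, and Christiani, Pagh and Thorup~\cite{cpt} showed how to evaluate them in time close to~$d$. These descriptions, however, are at least as large as the sets that they expand. The paper~\cite{cpt} closes by asking whether space $o(k)$ can be had without giving up efficiency. We answer this question, and we show how far the space can be reduced.

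\paragraph{The independence barrier}
A random graph is shown to expand by a union bound over all sets of size up to $k$. The bound needs the neighbors of any $k$ vertices to be independent, which takes $\Omega(k)$ random symbols. Faster hashing cannot remove this cost. To go below it we apply the union bound only to sets of size about $k^{\beta}$. The expansion of larger sets then has to follow by a deterministic argument.

\paragraph{Method}
Think of the index $y\in[d]$ of a neighbor as the seed of a hash function. A graph that expands sets of size $K$ cuts any larger set into pieces that are $K$ times smaller, and a second graph can go on cutting those pieces. The second seed has to be independent of the first, because the pieces depend on the first. So the degrees multiply. This is harmless when $u=\poly(k)$ and $\beta$ are both fixed, and it already answers the question in that case.

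Our other two constructions avoid paying for independent seeds. The first reads the leading bits of a single seed as a path in a binary tree, and reuses the trailing bits at every level of the path. This keeps the degree nearly linear for large universes. The second draws the long seed of an algebraic expander from the key itself, using a small random graph. This makes the time polynomial in $1/\beta$.

\subsection{Our contribution}
Put $t=\lceil\log u/\log k\rceil$, and let $\tilde O(t)$ stand for $t\log^{O(1)}(4t)$. Table~\ref{tab:results} shows the results when each of the $d$ neighbors ranges over about $k^{1+\alpha}$ values. The degree is then at least $\Omega(t)$, simply because the neighbors must determine the key.

\begin{table}[t]
\centering
\renewcommand\arraystretch{1.4}
\caption{Representations of unbalanced expanders}
\small
\begin{tabular}{|c|c|c|c|}\hline
{\bf Reference} & {\bf Space} & {\bf Degree} & {\bf Time}\\ \hline\hline
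Polynomial hashing & $k$ & $O(t)$ & $O(k+t)$\\ \hline
Christiani et al.~\cite{cpt} & $k^{1+\alpha}t$ & $O(t)$ & $O(t\log (2t))$\\ \hline
Guruswami et al.~\cite{guv} & $\poly\log u$ & $O(\log u\log k)^{1+1/\alpha}$ & $\poly\log u$\\ \hline
Corollary~\ref{cor:constant} ($u=\poly(k)$) & $k^{\beta}$ & $O(1)$ & $O(1)$\\ \hline
Corollary~\ref{cor:linear} & $k^{\beta}\tilde O(t)$ & $\tilde O(t)$ & $\tilde O(t)$\\ \hline
Theorem~\ref{thm:tradeoff}* & $k^{\beta}\poly(t/\beta)$ & $O((t/\beta)^3)$ & $\poly(t/\beta)$\\ \hline\hline
Lower bound, Theorem~\ref{thm:lower} & $k^{\Omega(1/T)}$ & any & $T$\\ \hline
\end{tabular}

\begin{minipage}{0.86\textwidth}
\footnotesize\vspace{0.6em}
Table notes: Space is in words of $\Theta(\log u)$ bits, up to constant factors, and $\alpha,\beta>0$ are arbitrary constants. The upper bounds give lossless expanders, except that the starred row gives unique-neighbor expanders. That row allows $\beta$ to be subconstant. The lower bound is for $u=\poly(k)$, the instruction set of~\cite{cpt}, and $T\le c\log\log k/\log\log\log k$.
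\end{minipage}
\label{tab:results}
\end{table}

Corollary~\ref{cor:linear} reduces the space of~\cite{cpt} from more than $k$ to $k^{\beta}$, and keeps degree and time within a factor $\poly\log t$ of optimal. As far as we know, Corollary~\ref{cor:constant} gives the first constant-degree, polynomially unbalanced lossless expanders with a description of size $o(k)$. Theorems~\ref{thm:tradeoff} and~\ref{thm:lower} together determine the best exponent of $k$ in the space, as a function of the time, up to a polynomial. As in~\cite{cpt}, the only randomness is in the initialization, and when it succeeds every set of at most $k$ keys expands.

The results have limits. We do not obtain explicit constant-degree expanders, which remain the main open problem in the area. The lower bound does not cover multiplication. The exponent hidden in $\tilde O(t)$ depends on $\beta$.

\paragraph{Applications}
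In a data structure built on an expander, the graph now becomes a lower order term in the space. For example, Corollary~\ref{cor:linear} supplies the one-probe membership scheme of Buhrman et al.~\cite{bmrv} with a graph that has $k\poly\log u$ right vertices and is stored in $k^{\beta}\poly\log u$ words.

Larsen et al.~\cite{lpppyz} give $k$-independent hashing with optimally many \emph{non-adaptive} cell probes, and ask for a word RAM implementation. For $u=\poly(k)$ and a main table of size $k^{1+\alpha}$, Corollary~\ref{cor:constant} computes all the addresses in constant time from a cache of $k^{\beta}$ words. Theorem~\ref{thm:lower} shows that without multiplication a cache of polynomial size is necessary.

\section{Background and overview}
Siegel~\cite{siegel} turned expanders into $k$-independent hash functions. Give every right vertex a random word, and hash a key to the sum of the words at its neighbors. If every set of at most $k$ keys has a unique neighbor, the result is $k$-independent. A partial converse is known: locally computable $k$-independent functions yield expanders~\cite{lpppyz,dlw}.

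\paragraph{Expanders from hash functions}
Siegel's graph powering, Thorup's double tabulation~\cite{thorup} and the recursions of~\cite{cpt} all enlarge the \emph{universe} of a small random graph. The size of the expanding sets never grows, and it stays below the size of the tables. We use~\cite{cpt} as a black box and enlarge the \emph{sets}. Applebaum and Kachlon~\cite{ak} address a different weakness of random graphs. They sample constant-degree unbalanced expanders with negligible probability of failure.

\paragraph{Explicit constructions}
Explicit lossless expanders of constant degree are known when $|U|/|V|$ is constant~\cite{crvw,hlmrz}. For polynomial imbalance there are the constructions of Guruswami, Umans and Vadhan~\cite{guv} and of Kalev and Ta-Shma~\cite{kt}, of polylogarithmic degree. Their neighbor functions can be taken to be linear, and linear maps cannot expand losslessly on sets exponentially large in the degree; see~\cite{ost,hs} for results of this kind. Our lower bound is in the same spirit. It allows carries, shifts, branches and table lookups.

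\paragraph{Composing condensers}
Lossless expanders are the same objects as lossless condensers~\cite{tuz}, and we borrow from that literature. The product in Section~\ref{sec:simple} is the lossless form of repeated extraction~\cite{wz,rrv,tuz,crvw}. We claim no novelty for it, only for its use against the independence barrier. The tree in Section~\ref{sec:tree} has the shape of a Merkle authentication path~\cite{merkle}. We have not seen it used to share a seed. Section~\ref{sec:tradeoff} uses one part of the key as the seed for another, as in block-source extraction~\cite{nz}, and tries all split points, as in~\cite{ssz,nt}.

\section{Our constructions}
We give three constructions and then the lower bound. All three use one random ingredient, Lemma~\ref{lem:base}.

\subsection{Model of computation}
We use the model of~\cite{cpt}, also called the Practical RAM~\cite{miltersen}. Words have $w$ bits. The instructions are bitwise Boolean operations, logical shifts, addition and subtraction modulo $2^w$, comparisons, conditional jumps, and direct and indirect memory access. Random words are available during initialization. A word is assumed long enough to address the memory in use. The space counts both tables and scratch memory. To evaluate a neighbor function is to output all $d$ neighbors, one after another.

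\subsection{Notation and definitions}
Write $\bit{n}=\{0,1\}^n$ and $[d]=\{0,\dots,d-1\}$, and let $\conc$ denote concatenation. Logarithms are binary. A function $\Gamma:U\to\Sigma^d$ is a bipartite graph of degree $d$ with right side $[d]\times\Sigma$. We call $y\in[d]$ a \emph{position}. For $S\subseteq U$ put $\Gamma_y(S)=\{\Gamma(x)_y: x\in S\}$, so that $S$ has $|\Gamma(S)|=\sum_y|\Gamma_y(S)|$ neighbors.

\begin{definition}
$\Gamma$ is \emph{$(k,\eps)$-lossless} if $|\Gamma(S)|\ge(1-\eps)d|S|$ whenever $|S|\le k$.
\end{definition}

\begin{definition}
$\Gamma$ is \emph{$k$-unique} if for every nonempty $S$ with $|S|\le k$ there is a position at which some value is taken by exactly one key of $S$.
\end{definition}

A $(k,\eps)$-lossless function with $\eps<1/2$ is $k$-unique, since some position shows more than $|S|/2$ distinct values. A $k$-unique function has $|\Gamma(S)|\ge|S|$ for $|S|\le k$, as we see by removing keys with a unique neighbor one at a time. If $k\ge2$ it is also injective. Padding the output symbols, or repeating every position the same number of times, preserves both properties.

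We will use losslessness through the following weighted form.

\begin{lemma}\label{lem:shadow}
Let $\Gamma:U\to\Sigma^d$ be $(k,\eps)$-lossless. Let $A\subseteq U$ have at most $k$ elements, with weights $n_a\ge0$, listed in order of non-increasing weight. Call a pair $(a,y)$ \emph{shadowed} if $\Gamma(a)_y=\Gamma(a')_y$ for some earlier $a'\in A$. Then
\[
\sum_{(a,y)\text{ shadowed}}n_a\le\eps d\sum_{a\in A}n_a .
\]
\end{lemma}
\begin{proof}
Let $A_j$ consist of the first $j$ elements. The number of shadowed pairs with $a\in A_j$ is $dj-|\Gamma(A_j)|\le\eps dj$. This is the claim when the weights are the indicator function of $A_j$. Every non-increasing weight function is a non-negative combination of these indicator functions.
\end{proof}

At a fixed position $y$, the elements that are not shadowed have distinct values.

\subsection{From independence to expansion of small sets}
We quote the result of~\cite{cpt} that we need. It is their Theorem~2, with character length and logarithm of the set size both equal to $\mu$, together with their Lemma~1. The numbering is that of the arXiv version.

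\begin{lemma}[Christiani, Pagh, Thorup~\cite{cpt}]\label{lem:cpt}
For $\mu\ge1$ and a power of two $c\ge2$, a randomized data structure initializes a function $\Upsilon:\bit{\mu}^c\to\bit{2\mu+4}^{8c}$ that is $2^{\mu}$-unique with probability at least $1-2^{1-2\mu}$. Its space is $O(2^{4\mu}c^2\mu/w)$ and its evaluation time is $O(c(\log c+c\mu/w))$. If $\Upsilon$ is $2^\mu$-unique and the tables $H_y$ hold independent uniform bit strings, then $x\mapsto\bigoplus_yH_y[\Upsilon(x)_y]$ is $2^{\mu}$-independent.
\end{lemma}

The usual union bound turns this into a lossless expander.

\begin{lemma}\label{lem:base}
Let $\mu\ge2$, $c$, $g$, $\tau$ be positive integers and $0<\eps<1$. Put $m=\mu+g+\lceil\log(3/\eps)\rceil$, and let $d$ be the least power of two that is at least $\max\{2,(c+\tau+1)\mu/(\eps g)\}$. With $\phi=1+(c\mu+dm)/w$, we can initialize $\Lambda:\bit{\mu}^c\to\bit{m}^d$ with these properties:
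\begin{itemize}
\item[--] It is stored in $O(2^{4\mu}\tau c\phi+dm/\mu)$ words.
\item[--] It is evaluated in time $O(\tau c(\log(2c)+\phi)+dm/\mu)$.
\item[--] It fails to be $(2^{\mu},\eps)$-lossless with probability at most $2^{1-\tau\mu}$.
\end{itemize}
\end{lemma}
\begin{proof}
Pad the key to a power of two characters. Take $\tau$ independent hash functions from Lemma~\ref{lem:cpt}, with table entries of $dm$ bits. Let $\Lambda$ be their exclusive-or, unpacked into $d$ symbols. This gives the time and space bounds. Except with probability $2^{-\tau\mu}$, one of the $\tau$ functions $\Upsilon$ is $2^\mu$-unique, and then $\Lambda$ is $2^{\mu}$-independent.

Assume this, fix a set of $j\le2^{\mu}$ keys, and reveal their $jd$ symbols one by one. Whatever has been revealed so far, the next symbol repeats an earlier one in its position with probability at most $j2^{-m}\le\eps2^{-g}/3$. So at least $r=\lceil\eps jd\rceil$ repeats occur with probability at most
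\[
\binom{jd}{r}\Big(\frac{\eps2^{-g}}{3}\Big)^r\le2^{-gr}\le2^{-(c+\tau+1)\mu j}.
\]
There are at most $2^{c\mu j}$ sets of size $j$. Summing over $j\ge1$ gives at most $2^{-\tau\mu}$.
\end{proof}

\subsection{A simple construction}\label{sec:simple}
There are two standard ways to combine expanders with independent seeds.

\begin{lemma}\label{lem:product}
For $i=1,2$ let $\Gamma^i$ be $(k_i,\eps_i)$-lossless of degree $d_i$.
\begin{itemize}
\item[(a)] If they have the same domain, then $\Gamma(x)_{y,y'}=\Gamma^1(x)_y\conc\Gamma^2(x)_{y'}$ is $(k_1k_2,\eps_1+\eps_2)$-lossless.
\item[(b)] If the domain of $\Gamma^2$ is the output alphabet of $\Gamma^1$, then $\Gamma(x)_{y,y'}=\Gamma^2(\Gamma^1(x)_y)_{y'}$ is $(\min\{k_1,k_2\},\eps_1+\eps_2)$-lossless.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Split $S$ into at most $k_2$ groups of size at most $k_1$. Apply Lemma~\ref{lem:shadow} to $\Gamma^1$ in each group, with unit weights, and let $S_y$ be the keys not shadowed at $y$. Then $\sum_y|S_y|\ge(1-\eps_1)d_1|S|$. Keys of $S_y$ with a common value $\Gamma^1(x)_y$ come from different groups, so there are at most $k_2$ of them. Applying $\Gamma^2$ to each such class gives $\sum_{y'}|\Gamma_{y,y'}(S)|\ge(1-\eps_2)d_2|S_y|$. Now sum over $y$.

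(b) Apply $\Gamma^2$ to each set $\Gamma^1_y(S)$ and sum over $y$.
\end{proof}

In the theorems below $u=2^n$ and $k=2^{\kappa}$. The parameter $g$ is the number of bits by which an output symbol is longer than $\kappa$.

\begin{theorem}\label{thm:simple}
Fix constants $\beta,\eps\in(0,1)$. Given integers $n\ge\kappa\ge g\ge1$, we can initialize $\Gamma:\bit{n}\to\bit{\kappa+g+O(1)}^d$ with these properties:
\begin{itemize}
\item[--] It is stored in $2^{\beta\kappa}(2n/g)^{O(1)}$ words.
\item[--] Its degree and its evaluation time are $(2n/g)^{O(1)}$.
\item[--] It fails to be $(2^{\kappa},\eps)$-lossless with probability at most $2^{-n-1}$.
\end{itemize}
\end{theorem}
\begin{proof}
Put
\begin{equation}\label{eq:mu}
J=\lceil4/\beta\rceil,\qquad\mu=\max\{2,\lceil\kappa/J\rceil\},\qquad c=\lceil n/\mu\rceil .
\end{equation}
Then $2^{4\mu}=O(2^{\beta\kappa})$ and $c=O(n/\kappa)$. Take $\Lambda$ from Lemma~\ref{lem:base} with $\tau=c+1$, error $\eps/J$, and $\lceil g/J\rceil$ in place of $g$. It has degree $d_0=O(n/g)$ and symbols of $O(w)$ bits, and it fails with probability at most $2^{-n-1}$. Define
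\[
\Gamma(x)_{y_1,\dots,y_J}=\Lambda(x)_{y_1}\conc\cdots\conc\Lambda(x)_{y_J}.
\]
By Lemma~\ref{lem:product}(a), $\Gamma$ is $(2^{J\mu},\eps)$-lossless. Its degree is $d_0^J$ and its symbols have $\kappa+g+O(1)$ bits. To evaluate it we evaluate $\Lambda$ once and spend constant time per position.
\end{proof}

Taking $g=\lceil\alpha\kappa\rceil$ gives the following.

\begin{corollary}\label{cor:constant}
Fix $\alpha,\beta,\eps\in(0,1)$ and let $k\le u=k^{O(1)}$. A randomized data structure of $O(k^{\beta})$ words represents a graph with $u$ left vertices, $O(k^{1+\alpha})$ right vertices, constant degree and constant evaluation time. It is $(k,\eps)$-lossless with probability at least $1-1/u$.
\end{corollary}

\begin{remark}
Only $\Lambda$ is random, and only sets of size $O(k^{\beta})$ matter for it. So a correct graph can be found deterministically, by exhaustive search, in time $2^{O(k^{\beta}\log k)}$.
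\end{remark}

\subsection{Sharing one seed along a tree}\label{sec:tree}
The degree in Theorem~\ref{thm:simple} is a high power of $t$, since every factor needs $\Omega(t)$ positions to cover the key. We now replace Lemma~\ref{lem:product}(a) by a product in which the factor $t$ is paid once.

Let $C:U\to\Sigma^{2^h}$ be an expander, and think of $C(x)$ as written on the leaves of a complete binary tree. For a leaf $p\in[2^h]$ let $I_i(p)$ be the set of $2^i$ leaves below its ancestor at height $i$. Let $\bar I_i(p)=I_{i+1}(p)\setminus I_i(p)$ be the leaves below the sibling of that ancestor. For $0\le i<h$ let $\Lambda^i$ be a function on $\Sigma^{2^i}$ whose positions are indexed by $[2^i]\times[d']$. For $p\in[2^h]$ and $y\in[d']$ define
\begin{equation}\label{eq:tree}
\Gamma(x)_{p,y}=C(x)_p\conc v_0\conc\cdots\conc v_{h-1},
\qquad v_i=\Lambda^i\big(C(x)_{\bar I_i(p)}\big)_{(p\bmod2^i,\;y)} .
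\end{equation}
The set $I_i(p)$ does not depend on the $i$ trailing bits of $p$. These bits are therefore a fresh seed once we condition on $C(x)_{I_i(p)}$, and they take just enough values to cover the sibling.

\begin{lemma}\label{lem:tree}
Let $C$ be $(k_1,\eps_1)$-lossless, with $k_1\ge2$ and $\eps_1<1/2$. Let every $\Lambda^i$ be $(k_2,\eps_2)$-lossless, with $k_2$ even. Then $\Gamma$ in~\eqref{eq:tree} is $(k_1k_2/2,\;2\eps_1+h\eps_2)$-lossless.
\end{lemma}
\begin{proof}
Let $|S|\le k_1k_2/2$. There are $N=2^hd'|S|$ triples $(x,p,y)$ with $x\in S$. We discard at most $(2\eps_1+h\eps_2)N$ of them, and show that the rest give distinct neighbors.

First discard $(x,p,y)$ if more than $k_2$ keys of $S$ have the value $C(x)_p$ at $p$. To count these triples, split $S$ into at most $k_2/2$ groups of size at most $k_1$, and apply Lemma~\ref{lem:shadow} to $C$ in each group with unit weights. Among keys with a common value at $p$, at most $k_2/2$ are not shadowed. In a class of more than $k_2$ keys, more than half are thus shadowed. So at most $2\eps_1N$ triples are discarded.

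Next fix a height $i<h$ and a set $I=I_i(p)$, with sibling $\bar I$. Partition $S$ according to $C(x)_I$, and consider a class $F$ with $|F|\le k_2$. Apply Lemma~\ref{lem:shadow} to $\Lambda^i$ and the set $\{C(x)_{\bar I}:x\in F\}$, weighting each string by the number of keys of $F$ that produce it. For $x\in F$ and $p\in I$, discard $(x,p,y)$ if $C(x)_{\bar I}$ is shadowed at position $(p\bmod2^i,y)$. As $(p,y)$ ranges over $I\times[d']$, each position of $\Lambda^i$ occurs exactly once. Hence at most $\eps_22^id'|F|$ triples are discarded. Summing over $F$, $I$ and $i$ gives at most $h\eps_2N$.

Suppose that $x\ne x'$, that $(x,p,y)$ and $(x',p,y)$ both remain, and that $\Gamma(x)_{p,y}=\Gamma(x')_{p,y}$. Then $C(x)$ and $C(x')$ agree on $I_0(p)=\{p\}$. They do not agree everywhere, since $C$ is injective. So for some $i<h$ they agree on $I_i(p)$ and differ on $\bar I_i(p)$. The keys lie in the same class $F$ for $I_i(p)$, and $|F|\le k_2$ because $(x,p,y)$ survived the first step. Their strings on $\bar I_i(p)$ are distinct and neither is shadowed. So their components $v_i$ differ, a contradiction.
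\end{proof}

We apply this product a constant number of times. In the next lemma and its proof, $P$ stands for a quantity of the form $(\tau\log(2c)/\eps)^{O(1)}$. The exponent depends only on $j$ and may differ between occurrences.

\begin{lemma}\label{lem:iterate}
Fix an integer $j\ge1$. For all $\mu\ge2$, $c,\tau\ge1$ and $0<\eps\le1/2$ we can initialize a function on $\bit{\mu}^c$ with these properties:
\begin{itemize}
\item[--] Its degree is a power of two at most $Pc$, and its symbols have at most $P\mu$ bits.
\item[--] It is evaluated in time $Pc(1+c\mu/w)$, and stored in $2^{4\mu}Pc(1+c\mu/w)$ words.
\item[--] It fails to be $(2^{j(\mu-1)+1},\eps)$-lossless with probability at most $P2^{-\tau\mu}$.
\end{itemize}
\end{lemma}
\begin{proof}
The case $j=1$ is Lemma~\ref{lem:base} with $g=\mu$. To pass from $j$ to $j+1$, let $C$ be given by the case $j=1$ with error $\eps/4$. It has degree $2^h\le Pc$, so $h\le P$. Pad its symbols to $b\le P$ characters of $\mu$ bits.

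For $i<h$ let $\Lambda^i$ be given by the case $j$, with $2^ib$ characters and error $\eps/(2h)$. Both $\log(2^{i+1}b)$ and $2h/\eps$ are at most $P$. So $\Lambda^i$ has degree at most $P2^i$ and symbols of at most $P\mu$ bits. By repeating positions we make its degree exactly $2^id'$, where $d'\le P$ is a power of two that does not depend on~$i$. Define $\Gamma$ by~\eqref{eq:tree}. Lemma~\ref{lem:tree} shows that $\Gamma$ is $(2^{(j+1)(\mu-1)+1},\eps)$-lossless unless one of its $h+1$ components fails.

The degree is $2^hd'\le Pc$, and the symbols have at most $P\mu$ bits. To evaluate $\Gamma$, compute $C(x)$, and then evaluate $\Lambda^i$ once at each of the $2^{h-i}$ nodes of height $i$. One such evaluation costs $P2^i(1+c\mu/w)$, so every level costs $Pc(1+c\mu/w)$. Assembling the output takes time $P$ per position. The tables of $\Lambda^i$ are shared by all nodes of height $i$, which gives the space bound.
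\end{proof}

The symbols are now too long by a factor $P$. Theorem~\ref{thm:simple} shortens them cheaply, because they are much shorter than the key.

\begin{theorem}\label{thm:linear}
Fix constants $\beta,\eps\in(0,1)$. Given integers $w\ge n\ge\kappa\ge g\ge1$, put $t=\lceil n/\kappa\rceil$ and $\rho=(\kappa/g)\log(4t)$. We can initialize $\Gamma:\bit{n}\to\bit{\kappa+g+O(1)}^d$ with these properties:
\begin{itemize}
\item[--] It is stored in $2^{\beta\kappa}t\rho^{O(1)}$ words.
\item[--] Its degree and its evaluation time are $t\rho^{O(1)}$.
\item[--] It fails to be $(2^{\kappa},\eps)$-lossless with probability at most $2^{-\kappa}$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $J,\mu,c$ as in~\eqref{eq:mu}, so that $c=O(t)$ and $c\mu=O(w)$. Let $\Gamma^1$ be given by Lemma~\ref{lem:iterate} with $j=2J$, error $\eps/2$ and $\tau=\lceil C_0\log(4t)\rceil$, where $C_0$ is a large constant. Then $P=\log^{O(1)}(4t)$ and $j(\mu-1)\ge J\mu\ge\kappa$. For large $C_0$ we have $\tau\ge2J$ and $2^{\tau}\ge2P$. Since $\tau\mu\ge\tau+\tau\mu/2\ge\tau+\kappa$, the failure probability is at most $2^{-\kappa-1}$.

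Pad the symbols of $\Gamma^1$ to $n'$ bits, with $\kappa\le n'\le\kappa\log^{O(1)}(4t)$. Let $\Gamma^2$ be given by Theorem~\ref{thm:simple} for $n',\kappa,g$ and error $\eps/2$. Its degree and time are $\rho^{O(1)}$. Compose the two by Lemma~\ref{lem:product}(b).
\end{proof}

\begin{corollary}\label{cor:linear}
Fix $\alpha,\beta,\eps\in(0,1)$. For all $u\ge k\ge2$ and word length $w\ge\log u$, randomized data structures represent the following graphs on $u$ left vertices. Each is $(k,\eps)$-lossless with probability at least $1-1/k$.
\begin{itemize}
\item[--] One has $k^{1+\alpha}\tilde O(t)$ right vertices, degree and time $\tilde O(t)$, and space $k^{\beta}\tilde O(t)$.
\item[--] One has $k\poly\log u$ right vertices, degree and time $\poly\log u$, and space $k^{\beta}\poly\log u$.
\end{itemize}
\end{corollary}
\begin{proof}
Round $u$ and $k$ up to powers of two, and use Theorem~\ref{thm:linear} with $g=\lceil\alpha\kappa\rceil$ and with $g=1$.
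\end{proof}

\subsection{Trading time for space}\label{sec:tradeoff}
So far the time is exponential in $1/\beta$. For $k$-uniqueness, the property used for hashing in~\cite{siegel,thorup,cpt}, we can make it polynomial. We use the following algebraic expander.

\begin{lemma}[Guruswami, Umans, Vadhan~{\cite[Theorem 3.3]{guv}}]\label{lem:guv}
Let $E\in\F_q[Z]$ be irreducible of degree $c$, and let $h\ge2$ and $r\ge1$ be integers. For $f\in\F_q[Z]$ of degree less than $c$ and $z\in\F_q$, put
\[
\Pi(f)_z=\big(f(z),\,(f^h\bmod E)(z),\,\dots,\,(f^{h^{r-1}}\bmod E)(z)\big).
\]
Then $\Pi$, which has degree $q$, is $(h^r,\,chr/q)$-lossless.
\end{lemma}

The degree $q$ is far too large for us to try every $z$. Instead we apply $\Pi$ to a prefix of the key, and let $z$ be a hash value of the whole key. If many keys share the prefix, they supply many different values of $z$. We will use a prefix that is as long as possible subject to this.

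\begin{theorem}\label{thm:tradeoff}
Fix $\alpha\in(0,1)$, and let $C$ be a large enough constant. Given integers $n\ge\kappa$, $n\ge2$, and $\mu$ with $C\log n\le\mu\le\kappa/C$, put $c=\lceil n/\mu\rceil$. We can initialize $\Gamma:\bit{n}\to\bit{m}^d$, where $m\le(1+\alpha)\kappa$ and $d=O(c^3)$, with these properties:
\begin{itemize}
\item[--] It is stored in $2^{4\mu}c^{O(1)}$ words.
\item[--] It is evaluated in time $c^{O(1)}$.
\item[--] It fails to be $2^{\kappa}$-unique with probability at most $2^{-n}$.
\end{itemize}
\end{theorem}
\begin{proof}
View the key as $c$ characters $x_1,\dots,x_c$ of $\mu$ bits. Put $\gamma=\lceil\alpha\mu/16\rceil$. For large $C$ we have $\gamma+4\le\alpha\mu/8$ and $2^{\gamma}\ge128c^4$. Take $\Lambda$ from Lemma~\ref{lem:base} with $g=\gamma$, $\eps=1/4$ and $\tau=c+1$. Its degree is $d_0=O(c)$, and we identify its symbols with elements of $\F_q$, where $q=2^{\mu+\gamma+4}$. It is $(2^\mu,1/4)$-lossless except with probability $2^{-n}$, and we assume that it is.

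Take $\Pi$ from Lemma~\ref{lem:guv} with $h=2^{\mu-\gamma}$ and $r=\lceil\kappa/(\mu-\gamma)\rceil\le2c$. Regard a prefix $x_{\le i}$ as the polynomial over $\F_q$ with coefficients $x_1,\dots,x_i$. For $i\in[c]$ and $y,y'\in[d_0]$ define
\[
\Gamma(x)_{i,y,y'}=\Theta_{i,y}(x)\conc\Lambda(x)_{y'},\qquad
\Theta_{i,y}(x)=z\conc\Pi(x_{\le i})_z\conc x_{i+1},\qquad z=\Lambda(x)_y .
\]
The number of bits in a symbol is at most
\[
(r+3)(\mu+\gamma+4)\le\frac{1+\alpha/8}{1-\alpha/8}\,\kappa+8\mu\le(1+\alpha)\kappa .
\]
We tabulate multiplication in $\F_q$, using $q^2\le2^{4\mu}$ entries. As $h$ is a power of two, the map $f\mapsto f^h\bmod E$ is additive. It can therefore be computed from $c$ tables of $q$ entries, one table for each coefficient. The time and space bounds follow.

Let $S$ be nonempty with $|S|\le2^{\kappa}$. It suffices to find $i$ and $y$ with
\begin{equation}\label{eq:many}
|\Theta_{i,y}(S)|\ge|S|/2^{\mu}.
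\end{equation}
For then some value of $\Theta_{i,y}$ is taken by a nonempty set $F\subseteq S$ of at most $2^{\mu}$ keys. Since $\Lambda$ is $2^{\mu}$-unique, some $y'$ singles out a key of $F$, and this key has a unique neighbor at position $(i,y,y')$. Inequality~\eqref{eq:many} is trivial if $|S|\le2^{\mu}$, so assume that $|S|>2^{\mu}$.

\emph{Choosing $i$.} Put $L=2^{\mu}/(4c)>1$ and $L'=L/(2c)$. Call a prefix \emph{heavy} if at least $L$ keys of $S$ have it. The empty prefix is heavy and a whole key is not. So for some $i\in[c]$, the set $S'$ of keys whose longest heavy prefix has length $i$ satisfies $|S'|\ge|S|/c$. There are at most $|S|/L$ heavy prefixes of length $i$. Remove from $S'$ the keys whose prefix of length $i$ occurs fewer than $L'$ times in $S'$. This leaves a set $S''$ with $|S''|\ge|S|/(2c)$. Let $A$ be its set of prefixes of length $i$, and let $n_a\ge L'$ be the number of keys of $S''$ with prefix $a\in A$.

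\emph{Choosing $y$.} Split the keys of $S''$ with prefix $a$ into $\lceil n_a/2^{\mu}\rceil\le2n_a/L'$ groups of size at most $2^{\mu}$. Apply Lemma~\ref{lem:shadow} to $\Lambda$ in each group, with unit weights. For some $y$, at most $|S''|/4$ keys are shadowed at $y$. Fix this $y$ and discard those keys. For any $a$ and $z$, at most $2n_a/L'$ remaining keys have prefix $a$ and $\Lambda(x)_y=z$, namely at most one per group.

\emph{Separating the prefixes.} Apply Lemma~\ref{lem:shadow} to $\Pi$ and $A$ with weights $n_a$. This is allowed since $|A|\le2^\kappa\le h^r$. Discard every remaining key for which the pair $(x_{\le i},\Lambda(x)_y)$ is shadowed. The number of such keys is at most
\[
\sum_{(a,z)\text{ shadowed}}\frac{2n_a}{L'}\le\frac{2chr}{L'}|S''|\le32c^42^{-\gamma}|S''|\le|S''|/4 .
\]
At least $|S''|/2\ge|S|/(4c)$ keys remain. Among them, $z$ and $\Pi(x_{\le i})_z$ determine $x_{\le i}$, so $\Theta_{i,y}(x)$ determines $x_{\le i+1}$. That prefix is not heavy. Each value of $\Theta_{i,y}$ is thus taken by fewer than $L$ of the remaining keys, and the number of values is at least $|S|/(4cL)=|S|/2^{\mu}$.
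\end{proof}

The starred row of Table~\ref{tab:results} is the case $\mu=\Theta(\beta\kappa)$.

\subsection{A lower bound}
A short program moves bits between positions of a word by only a few different offsets. We show that the positions then fall into small classes that hardly communicate. The proof combines a F\o lner set with a min-wise random partition, as in~\cite{broder,ckr}.

\begin{lemma}\label{lem:partition}
Let $a_1,\dots,a_T$ be integers and $0<\theta<1$. The set $[w]$ has a partition into classes of size at most $\lceil8T/\theta\rceil^{2T}$ with the following property. At most $\theta Tw$ pairs $(j,i)$ have both $i$ and $i-a_j$ in $[w]$ and in different classes.
\end{lemma}
\begin{proof}
Let $F_\ell=\{\sum_jc_ja_j:c_j\in\{0,\dots,\ell\}\}$, so that $|F_\ell|\le(\ell+1)^T$. Put $\ell_0=\lceil8T/\theta\rceil^2$. If $|F_{\ell+1}|>(1+\theta/2)|F_\ell|$ held for all $\ell<\ell_0$, we would get
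\[
|F_{\ell_0}|>e^{\theta\ell_0/4}\ge e^{2T\sqrt{\ell_0}}\ge(\ell_0+1)^T .
\]
So $|F_{\ell+1}|\le(1+\theta/2)|F_\ell|$ for some $\ell<\ell_0$. Let $F=F_\ell$. Both $F$ and $F+a_j$ lie in $F_{\ell+1}$, so their symmetric difference has size at most $\theta|F|$.

Order the set $[w]+F$ at random, and label each $i\in[w]$ by the first element of $i+F$. A label is shared by at most $|F|\le\ell_0^T$ positions. Positions $i$ and $i-a_j$ get different labels only if the first element of $(i+F)\cup(i-a_j+F)$ lies in the symmetric difference. This has probability at most $\theta$. Some ordering does at least as well as the expectation.
\end{proof}

\begin{theorem}\label{thm:lower}
For all constants $C\ge1$ and $0<\eta<1$ there is $c>0$ such that the following holds for large $\kappa$. Let $\kappa\le n\le w\le C\kappa$ and $m\le(1-\eta)n$. Let $\Gamma:\bit{n}\to\bit{m}^d$ satisfy $|\Gamma(S)|\ge|S|$ whenever $|S|\le2^{\kappa}$. Suppose that a program with $s$ words of memory evaluates $\Gamma$ in time $T\le c\log\kappa/\log\log\kappa$. Then $s\ge2^{c\kappa/T}$.
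\end{theorem}
\begin{proof}
The key occupies positions $[n]$ of a word, and each output occupies positions $[m]$ of a word. The initial memory contents are arbitrary but fixed. Note that $d\le T$.

\emph{Fixing the control flow.} For each instruction executed, record the outcome of its comparison or jump, the address it accesses, or its shift amount capped at $w$. There are at most $(2sw)^T$ possible records of a run. Let $X_0$ be the set of keys with the most common record. On $X_0$ the program is a fixed straight-line program. Each of its at most $T$ words is a constant, or is obtained from the key and earlier words by a bitwise operation, an addition or subtraction, or a shift by a fixed amount.

\emph{Fixing the communication.} In instruction $j$, the computation at position $i$ uses bits at position $i$ and at most one bit sent from position $i-a_j$. For a shift, $a_j$ is the signed shift amount. For an addition or subtraction, $a_j=1$ and the bit sent is the carry. Otherwise $a_j=0$. Apply Lemma~\ref{lem:partition} with $\theta=\eta/(8CT)$. For small $c$ the classes have size $2^{O(T\log(2T))}\le\kappa/2$, and at most $\eta\kappa/8$ bits are sent between classes. Let $X_1\subseteq X_0$ be the keys for which these bits take their most common values. Then
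\[
|X_1|\ge2^{n-\Delta},\qquad\Delta=T\log(2sw)+\eta\kappa/8 .
\]
On $X_1$, every bit computed at a position in a class depends only on the key bits in that class.

\emph{Finding a contracting set.} For a union $B$ of classes write $n_B=|B\cap[n]|$ and $m_B=|B\cap[m]|$. List the classes that meet $[n]$ by increasing ratio $m_B/n_B$. Let $B$ be the union of the shortest initial segment with $n_B\ge\kappa/2$. Then $n_B\le\kappa$ and $m_B\le(m/n)n_B\le(1-\eta)n_B$.

Fix the key bits outside $B$ to their most common value in $X_1$. This leaves a set $S\subseteq X_1$ with $2^{n_B-\Delta}\le|S|\le2^{\kappa}$. On $S$ every output is constant outside $B$, so $|\Gamma(S)|\le d2^{m_B}$. From $|\Gamma(S)|\ge|S|$ we obtain
\[
\eta\kappa/2\le n_B-m_B\le\Delta+\log d .
\]
For large $\kappa$ this gives $T\log(2sw)\ge\eta\kappa/4$, and hence $\log s\ge\eta\kappa/(8T)$.
\end{proof}

The hypothesis on $\Gamma$ holds for every $2^\kappa$-unique function, and so for every lossless one with $\eps<1/2$.

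\begin{corollary}\label{cor:tight}
Fix constants $\alpha\in(0,1)$ and $t>1+\alpha$, and let $u=k^t$ and $w=\Theta(\log u)$ with $w\ge\log u$. There are constants $T_0,c>0$ such that for $T_0\le T\le c\log\log k/\log\log\log k$ the following holds. Among $k$-unique functions on $u$ keys with output alphabet of size at most $k^{1+\alpha}$ and evaluation time $T$, the least possible space is $k^{T^{-\Theta(1)}}$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower} gives space at least $k^{\Omega(1/T)}$, which is at least $k^{T^{-2}}$ for $T\ge T_0$. For the upper bound use Theorem~\ref{thm:tradeoff} with $\alpha/2$ in place of $\alpha$ and $\mu=\lfloor\kappa/T^{\delta}\rfloor$, for a small constant $\delta>0$. The time is $T^{O(\delta)}\le T$, and the space is at most $2^{4\mu}T\le k^{T^{-\delta/2}}$.
\end{proof}

\begin{remark}
Take a non-adaptive $k$-independent hash function with $w$-bit values. Any $j\le k$ keys must read at least $j$ cells~\cite{lpppyz}, so Theorem~\ref{thm:lower} applies to the computation of the addresses. Suppose that $u=\poly(k)$, that the table has size $u^{1-\Omega(1)}$, and that the addresses are computed with $\poly\log u$ words of memory. Then in this model they take time $\Omega(\log\log k/\log\log\log k)$, although constantly many cell probes suffice.
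\end{remark}

\section{Conclusion}
Fast unbalanced expanders do not need descriptions as large as the sets they expand. Any polynomial space bound allows degree and time within a factor $\poly\log t$ of optimal, and without multiplication constant time allows nothing smaller. We do not know whether the factor $\poly\log t$ can be removed, nor the exact exponent in Corollary~\ref{cor:tight}. The main open question is whether constant degree is possible with a description of size $k^{o(1)}$, even with unlimited evaluation time. A positive answer would be a step towards an explicit construction.

\end{document}
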